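\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Charge density wave in the Holstein model with quantum phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
\medskip

\noindent We study the half-filled Holstein model in its standard form, with a flat optical branch, no magnetic flux and no electron-electron interaction, for electrons with or without spin. We prove that a period two charge density wave is present for every nonzero electron-phonon coupling if the oscillators are heavy enough, and for every oscillator mass if the coupling is strong enough. The order occurs in the ground state in all dimensions, including one, and at low temperatures in two or more dimensions. Its amplitude is close to the one given by the mean-field gap equation. The phonons are fully quantum mechanical. Spatial reflection positivity is replaced by an exact decomposition of the Hamiltonian into positive terms, combined with a Griffiths inequality. The method also applies to flux $\pi$, to the hexagonal lattice and to a curved optical branch.

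\section{Introduction}

The Holstein model \cite{Ho} describes tight-binding electrons whose density is coupled to one Einstein oscillator per site. On a half-filled hypercubic lattice the Fermi surface is perfectly nested, and the argument of Peierls \cite{Pe} predicts a charge density wave (CDW) of period two. That argument treats the elastic field as classical. Whether the order survives the zero-point motion of the oscillators has been studied extensively by approximate and numerical methods, see for instance \cite{HF,HB}.

For classical oscillators much is known rigorously. Extending the work of Kennedy and Lieb on the Falicov-Kimball model \cite{KL}, Lebowitz and Macris \cite{LM} proved that the ground states have period two for all couplings. They also obtained two low temperature phases at large coupling in dimension $d\geq2$. Quantum fluctuations can change this picture: Benfatto, Gallavotti and Lebowitz \cite{BGL} showed that the spinless quantum chain is disordered at small coupling.

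The closest earlier result on order with quantum phonons is due to Macris and Piguet \cite{MP}. They proved a CDW for spinless electrons at strong coupling, at zero temperature for $d=2$ and at low temperatures for $d=3$. Their infrared bounds require a curved optical branch and, on square and cubic lattices, a flux $\pi$ per plaquette. They left open the flat branch, weak coupling, spin, positive temperature for $d=2$, and the chain. (They also announced a result for a variant in which two-level systems replace the oscillators.)

Later proofs of charge order with quantum phonons rely on a repulsion between electrons on different sites. It acts between nearest neighbors in the works of Miyao \cite{Mi1,Mi2}, and it has long range in the chain of Miyao, Okida and Tominaga \cite{MOT}. Two recent results concern related models. Fabbri and Goller \cite{FG} proved long-range order in reflection positive lattice Gross-Neveu models with many flavors. Mishra and Senthilkumar \cite{MS} proved it at strong coupling in the half-filled Hubbard model, whose attractive version is the formal zero mass limit of the Holstein model with spin. We know of no proof of long-range order for the standard Holstein model with oscillators of finite nonzero mass.

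Here we give such a proof. A single condition on the phonon frequency covers both arbitrary coupling with heavy oscillators and arbitrary mass with strong coupling. Spin is allowed, the chain is included at zero temperature, and the square lattice is included at positive temperature.

The starting point is an identity which writes the Hamiltonian, apart from the kinetic energy of the oscillators, as a sum of squares. It is a local operator version of the concavity bound of \cite{KL,LM}. Decompositions of a fixed gapped free fermion Hamiltonian into positive quasi-local terms are known \cite{Ki,SPW}. Ours holds for all configurations of the elastic field at once, and each of its terms is itself of Holstein type. For this reason a first Griffiths inequality \cite{Gri} remains true when the terms are given arbitrary positive weights. The sign property behind that inequality was found by Huffman and Chandrasekharan \cite{HC} in the Monte Carlo context; see also \cite{WW}. Local energy bounds, auxiliary pinning and exponential tilts, which we use as well, appear in a different form in \cite{MS}.

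Section 2 contains the model, the results and the plan of the proof. The decomposition is derived in section 3 and the Griffiths inequality in section 4. They are combined in section 5 into a local stability bound. Long-range order is proved in section 6 for $d\geq2$ and in section 7 for the chain. Section 8 treats the curved branch and the hexagonal lattice, and section 9 lists some remaining problems.

\section{The model and the main results}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\geq4$ even. We write $|x-y|$ for the graph distance and $\ve_x=(-1)^{x_1+\dots+x_d}$. The electrons have $N$ components, so $N=1$ is the spinless case and $N=2$ is spin one half. The Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{i=1}^N\sum_{x,y}t_{xy}c^+_{xi}c_{yi}
+\sum_x\Big(\frac{p_x^2}{2m}+\frac\kappa2s_x^2\Big)
+g\sum_xs_x\Big(n_x-\frac N2\Big),
\end{equation}
where $n_x=\sum_ic^+_{xi}c_{xi}$, $[s_x,p_y]=\mathrm i\delta_{xy}$ and $g\neq0$. The symmetric matrix $T=(t_{xy})$ connects nearest neighbors only. In the standard model $t_{xy}=1$ on all bonds. For $d\geq2$ we also allow flux $\pi$, where the bond from $x$ in direction $j$ has amplitude $(-1)^{x_1+\dots+x_{j-1}}$.

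In both cases the lattice symmetries preserve the products of the $t_{xy}$ around plaquettes and around straight loops of the torus. They therefore preserve $T$ up to conjugation by a diagonal matrix of signs. Hence, for every function $F$,
\begin{equation}\label{sym}
F(T)_{xx}\ \text{is the same at all sites},\qquad
t_{xy}F(T)_{xy}\ \text{is the same on all bonds}.
\end{equation}

We denote by $\av{\cdot}$ the Gibbs state of $H$ on the full Fock space at inverse temperature $\beta$. The case $\beta=\infty$ is the limit at fixed $L$. The particle-hole transformation $c_{xi}\to\ve_xc_{xi}^+$, $s_x\to-s_x$ leaves $H$ invariant, so the band is half filled. Put
\[
\omega=\sqrt{\kappa/m},\qquad U=g^2/\kappa,\qquad
\phi_x=g\ve_xs_x,\qquad M_x=\ve_x(n_x-N/2).
\]
In these staggered variables the last three terms of \eqref{ham} at the site $x$ are
\[
\frac{p_x^2}{2m}=-\frac{U\omega^2}2\partial_x^2,\qquad
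\frac{\phi_x^2}{2U},\qquad \phi_xM_x,
\]
where $\partial_x=\partial/\partial\phi_x$. The amplitude of the CDW is governed by the gap equation
\begin{equation}\label{gap}
\frac{NU}2\big((T^2+\Delta^2)^{-1/2}\big)_{xx}=1 .
\end{equation}
The left side decreases strictly in $\Delta>0$. By Jensen's inequality and $(T^2)_{xx}=2d$, the matrix element lies between $(\Delta^2+2d)^{-1/2}$ and $\Delta^{-1}$. So there is at most one solution, there is one if $NU/2>\sqrt{2d}$, and any solution satisfies
\begin{equation}\label{UD}
\Delta\leq NU/2\leq\sqrt{\Delta^2+2d}.
\end{equation}

\begin{theorem}\label{main}
Fix $d,N\geq1$, $\Delta_0>0$ and $0<\delta<1$. There are $c_*,C>0$, depending only on these numbers, with the following property. Suppose that \eqref{gap} has a solution $\Delta\geq\Delta_0$ and that, with $\ell=\log(2+\Delta)$,
\begin{equation}\label{hyp}
\omega\leq c_*\frac{\Delta}{\ell^d},\qquad
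\frac1\beta\leq\frac{c_*}{\Delta\,\ell^d}.
\end{equation}
If $d=1$, suppose in addition that $\beta=\infty$. Then
\begin{equation}\label{lro1}
\big|\av{\phi_x\phi_y}-\Delta^2\big|\leq\delta\Delta^2\qquad\text{for all }x,y\in\Lambda,
\end{equation}
and
\begin{equation}\label{lro2}
\Big|\frac1{|\Lambda|^2}\sum_{x,y}\av{M_xM_y}-\frac{\Delta^2}{U^2}\Big|
\leq\delta\frac{\Delta^2}{U^2}+\frac C{\sqrt{|\Lambda|}} .
\end{equation}
\end{theorem}

We say that there is a CDW if \eqref{lro1} and \eqref{lro2} hold for all large even $L$, with $\Delta$ bounded away from zero.

\begin{corollary}
Consider the standard model, with $d$, $N$, $\kappa$ and $\delta$ fixed.
\begin{itemize}
\item[(a)] For every $g\neq0$ there are $m_0,\beta_0<\infty$ such that, for all $m\geq m_0$, there is a CDW in the ground state. If $d\geq2$ it persists for all $\beta\geq\beta_0$.
\item[(b)] For every $m>0$ there is a CDW in the ground state for all sufficiently large $|g|$. If $d\geq2$ it persists for $\beta^{-1}\leq c/(U\log^dU)$, with $c>0$ independent of $g$ and $m$.
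\end{itemize}
For flux $\pi$, (b) holds as well, and (a) holds whenever $U>U_c$, where
\[
\frac1{U_c}=\frac N4\int_{[-\pi,\pi]^d}\frac{\dd^dk}{(2\pi)^d}\Big(\sum_j\cos^2k_j\Big)^{-1/2}.
\]
\end{corollary}

\begin{proof}
As $L\to\infty$, the matrix element in \eqref{gap} tends to the average of $(E_k^2+\Delta^2)^{-1/2}$ over the Brillouin zone. Here $E_k^2=4(\sum_j\cos k_j)^2$ in the standard model and $E_k^2=4\sum_j\cos^2k_j$ for flux $\pi$. In the first case $E_k$ vanishes linearly on a hypersurface, so the average diverges as $\Delta\to0$. The limiting equation thus has a positive solution for every $U>0$ in the first case and for $U>U_c$ in the second. By monotonicity the finite volume solutions converge to it, and theorem \ref{main} gives (a). Part (b) follows from \eqref{UD}, since $\Delta/\ell^d\to\infty$ as $U\to\infty$.
\end{proof}

The proof runs as follows. We write $H=\sum_xh_x+\text{const}$ with $h_x\geq0$, in such a way that opposite signs of $\phi$ across a bond cost an energy of order $1/\Delta$. We then show that weakening the terms $h_x$ on an arbitrary set $X$ lowers the free energy by much less than $|X|/\Delta$. For this we select the positive phase near $X$, which is cheap by the Griffiths inequality, and replace the state there by the mean-field state. The resulting bound makes any prescribed set of broken bonds exponentially improbable, and a contour argument concludes.

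Throughout, $C$, $c$ and $\mu$ are positive constants depending only on $d$, $N$ and $\Delta_0$. The values of $C$ and $c$ may change from line to line. We assume \eqref{hyp} and decrease $c_*\leq1$ finitely many times. We often use $c\Delta\leq U\leq C\Delta$, which follows from \eqref{UD}, and $\omega/\Delta\leq Cc_*/\ell$. Operator inequalities are meant in the sense of quadratic forms.

\section{Decomposition of the energy into positive terms}

\subsection*{A sum of squares}

Let $E=(T^2+\Delta^2)^{1/2}$ and let $\ve$ be the diagonal matrix with entries $\ve_x$. Since $\ve T=-T\ve$, even functions of $T$ connect sites of the same sublattice and odd functions connect opposite sublattices. For a real vector $f$ and a matrix $A$, write $c_i(f)=\sum_yf_yc_{yi}$ and $[A]=\sum_{i,y,z}A_{yz}c^+_{yi}c_{zi}$. Set
\[
D(f,f')=\frac12\sum_i\big(c_i^+(f)c_i(f)+c_i(f')c_i^+(f')\big)
=\frac12[ff^t-f'f'^t]+\frac N2\|f'\|^2 .
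\]
Let $\delta_x$ be the unit vector at $x$. For real $\phi$ we define the nonnegative electronic operator
\begin{equation}\label{ex}
e_x(\phi)=\int_0^\infty D\big(f_x^+(\tau),f_x^-(\tau)\big)\dd\tau,\qquad
f_x^\pm(\tau)=\ee^{-\tau E}\big(E\pm(T+\ve_x\phi)\big)\delta_x .
\end{equation}

\begin{lemma}\label{sos}
There are real symmetric matrices $T_x$, with $\ve T_x=-T_x\ve$ and $\sum_xT_x=T$, such that
\[
e_x(\phi)=[T_x]+\phi M_x+\frac{\phi^2}{2U}+\mathrm{const}.
\]
In particular $H=\sum_x\big(p_x^2/2m+e_x(\phi_x)\big)+\mathrm{const}$.
\end{lemma}

\begin{proof}
Write $f_x^\pm=u\pm v$ with $u=\ee^{-\tau E}E\delta_x$. The integrand in \eqref{ex} equals $[uv^t+vu^t]+\frac N2\|u-v\|^2$. Let $\Pi=\delta_x\delta_x^t$. Since $\int_0^\infty\ee^{-\tau E}(E\Pi+\Pi E)\ee^{-\tau E}\dd\tau=\Pi$, the first term integrates to $[T_x]+\ve_x\phi\,n_x$, where
\[
T_x=\int_0^\infty\ee^{-\tau E}(E\Pi T+T\Pi E)\ee^{-\tau E}\dd\tau .
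\]
These matrices have the stated properties. The second term integrates to
\[
\frac N4\big(E^{-1}(E-T-\ve_x\phi)^2\big)_{xx}
=\mathrm{const}-\frac N2\ve_x\phi+\frac N4(E^{-1})_{xx}\phi^2 .
\]
By \eqref{gap} the last coefficient is $1/2U$.
\end{proof}

\begin{lemma}\label{well}
We have $e_x(\phi)\geq\gamma(\phi)(|\phi|-\Delta)^2/2U$, where $\gamma\geq c$ everywhere and $\gamma\geq1-C/\Delta^2$ for $|\phi|\geq\Delta/4$. For nearest neighbors $x,y$,
\begin{equation}\label{wall0}
e_x(\Delta)+e_y(-\Delta)\geq c/\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\|f\|^2+\|f'\|^2$ and $z=f\cdot f'$. The lowest eigenvalue of $ff^t-f'f'^t$ is $\frac12(\|f\|^2-\|f'\|^2-\sqrt{S^2-4z^2})$, and no other eigenvalue is negative. Therefore
\begin{equation}\label{two}
D(f,f')\geq\frac N4\big(S-\sqrt{S^2-4z^2}\big)\geq\frac{Nz^2}{2S}.
\end{equation}
The Cauchy-Schwarz inequality in $\tau$ gives $e_x(\phi)\geq D(F_x^+,F_x^-)$, where
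\begin{equation}\label{F}
F_x^\pm=\sqrt{2\Delta}\int_0^\infty\ee^{-\tau\Delta}f_x^\pm(\tau)\dd\tau
=\frac{\sqrt{2\Delta}}{E+\Delta}\big(E\pm(T+\ve_x\phi)\big)\delta_x .
\end{equation}
Put $r=((E+\Delta)^{-2})_{xx}$ and $b^2=r^{-1}(T^2(E+\Delta)^{-2})_{xx}\leq4d^2$. For the pair $F_x^\pm$ we find $z=2\Delta r(\Delta^2-\phi^2)$ and $S=4\Delta r(\Delta^2+\phi^2+2b^2)$. The first bound in \eqref{two} becomes
\[
e_x(\phi)\geq N\Delta r\,(|\phi|-\Delta)^2
\bigg(\frac{|\phi|+\Delta}{\sqrt{\phi^2+b^2}+\sqrt{\Delta^2+b^2}}\bigg)^2 .
\]
Now $(E+\Delta)^2\leq4(\Delta^2+4d^2)$, so \eqref{UD} gives $2UN\Delta r\geq\Delta^2/(\Delta^2+4d^2)$. The squared fraction is always at least $\Delta^2/(\Delta+4d)^2$, and it is at least $(1+64d^2/\Delta^2)^{-1}$ if $|\phi|\geq\Delta/4$. This proves the first claim.

For the second, take $F_x^+$ at $\phi=\Delta$ and $F_y^-$ at $\phi=-\Delta$. The left side of \eqref{wall0} is at least $D(F_x^+,F_y^-)$. For this pair $S\leq C\Delta$ and $|z|=4\Delta^2|(T(E+\Delta)^{-2})_{xy}|$. By \eqref{sym},
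\[
t_{xy}\big(T(E+\Delta)^{-2}\big)_{xy}=\frac1{2d}\big(T^2(E+\Delta)^{-2}\big)_{xx}\geq\frac1{4(\Delta^2+4d^2)} .
\]
Thus $|z|\geq c$, and \eqref{two} gives \eqref{wall0}.
\end{proof}

\subsection*{Excitations of the positive phase}

To expand around $\phi=\Delta$, put
\[
\xi_x=\phi_x-\Delta,\qquad \tilde M_x=M_x+\frac\Delta U,\qquad
\nu_x=\frac{p_x^2}{2m}+\frac{\xi_x^2}{2U}-\frac\omega2 .
\]
The operator $\nu_x$ has spectrum $\{0,\omega,2\omega,\dots\}$, and $\|\tilde M_x\|\leq N$. By lemma \ref{sos},
\begin{equation}\label{expand}
e_x(\Delta+\xi)=e_x(\Delta)+\xi\tilde M_x+\xi^2/2U .
\end{equation}
Let $T_\Delta=T+\Delta\ve$. The Foldy-Wouthuysen matrix
\[
O=(E+\Delta+T\ve)\big(2E(E+\Delta)\big)^{-1/2}
\]
is orthogonal, commutes with $E$ and satisfies $T_\Delta O=O\ve E$. Define fermion operators by $a_{yi}=c_i(O\delta_y)$ if $\ve_y=1$ and $a_{yi}=c_i^+(O\delta_y)$ if $\ve_y=-1$. Their vacuum is the ground state of $[T_\Delta]$. Let $\cN_y=\sum_ia^+_{yi}a_{yi}$.

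\begin{lemma}\label{local}
There are real coefficients $A^x_{yz}$, $B^x_{yz}$, $C^x_{yz}$, the first two symmetric in $y,z$ and all bounded in modulus by $C\ee^{-2\mu(|x-y|+|x-z|)}$, such that
\begin{align*}
e_x(\Delta)&=\Delta\sum_{i,y,z}A^x_{yz}a^+_{yi}a_{zi},\\
\tilde M_x&=\sum_{i,y,z}\Big(B^x_{yz}a^+_{yi}a_{zi}+\Delta^{-1}C^x_{yz}(a_{yi}a_{zi}+a^+_{zi}a^+_{yi})\Big).
\end{align*}
Moreover,
\begin{equation}\label{coer}
\Delta\cN_y\leq C\sum_z\ee^{-2\mu|y-z|}e_z(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
If $F$ is analytic in the rectangle $|\mathrm{Re}\,w|\leq2d+1$, $|\mathrm{Im}\,w|\leq\Delta_0/2$, then $|F(T)_{xy}|\leq C\ee^{-2\mu|x-y|}\sup|F|$. Indeed, the Chebyshev series of $F$ on $[-2d,2d]$ converges geometrically, and polynomials in $T$ of degree less than $|x-y|$ have zero $xy$ entry. On this rectangle $\sqrt{w^2+\Delta^2}$ has real part at least $\Delta/2$ and modulus at most $C\Delta$. Hence $|O_{xy}|\leq C\ee^{-2\mu|x-y|}$, with an extra factor $1/\Delta$ when $\ve_x\neq\ve_y$.

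At $\phi=\Delta$ we have $O^tf_x^\pm=(1\pm\ve)E\ee^{-\tau E}O^t\delta_x$. So $c_i(f_x^+)$ and $c_i^+(f_x^-)$ are combinations of the $a_{yi}$ with coefficients at most $C\Delta\ee^{-\tau\Delta/2}\ee^{-2\mu|x-y|}$. Integration in $\tau$ gives the formula for $e_x(\Delta)$.

The vacuum expectation of $M_x$ is $-\frac N2\ve_x(T_\Delta E^{-1})_{xx}=-\Delta/U$. Thus $\tilde M_x$ is the normal ordered form of $\ve_xn_x$, in which we insert $c_{xi}=\sum_yO_{xy}c_i(O\delta_y)$. In a pair term one of the sites $y,z$ lies on the sublattice opposite to $x$, which gives the factor $1/\Delta$.

Finally, if $\ve_y=\pm1$ then $(E\pm T_\Delta)O\delta_y=2EO\delta_y$. With the vectors \eqref{F} at $\phi=\Delta$, this gives
\[
O\delta_y=(8\Delta)^{-1/2}\sum_z\big((1+\Delta E^{-1})O\big)_{zy}F_z^\pm .
\]
The Cauchy-Schwarz inequality and $e_z(\Delta)\geq D(F_z^+,F_z^-)$ yield \eqref{coer}.
\end{proof}

\subsection*{Zero-point motion}

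At strong coupling $\omega$ may be far larger than the energy $c/\Delta$ in \eqref{wall0}. The zero-point energy must therefore be subtracted accurately. Define
\begin{equation}\label{hx}
h_x=\frac{p_x^2}{2m}+e_x(\phi_x)-\frac\omega2+\eta
=\nu_x+e_x(\Delta)+\xi_x\tilde M_x+\eta,\qquad \eta=\frac{C_0\,\omega}{\Delta^2},
\end{equation}
with $C_0\geq1$ fixed in the next lemma. Let $I_x$ be the indicator of $|\phi_x|\leq\Delta/2$. A vector or a state is called \emph{pinned at $x$} if it is supported in $\phi_x\geq-\Delta/2$. We also fix a smooth nondecreasing function $\chi$ with
\[
\chi(\phi)=0\ \text{ for }\phi\leq-\Delta/2,\qquad\chi(\phi)^2+\chi(-\phi)^2=1,\qquad|\chi'|\leq C/\Delta .
\]

\begin{lemma}\label{quantum}
For a suitable $C_0=C_0(d,N,\Delta_0)$ and small $c_*$,
\begin{equation}\label{pinned}
h_x\geq c\big(\nu_x+e_x(\Delta)+\Delta I_x\big)\quad\text{on vectors pinned at }x .
\end{equation}
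On all vectors, and for nearest neighbors $x,y$,
\begin{gather}
\nu_x+e_x(\Delta)\leq2h_x+C\Delta,\label{crude}\\
h_x\geq c\Delta I_x,\qquad h_x+h_y\geq\frac c\Delta\one\{\phi_x\phi_y\leq0\}.\label{wall}
\end{gather}
\end{lemma}

\begin{proof}
We use the Gaussian logarithmic Sobolev inequality \cite{Gro} in the following equivalent form. For a function $V(\xi)$,
\begin{equation}\label{lsi}
\nu_x-V(\xi_x)\geq-\frac\omega2\log\int\ee^{2V(\xi)/\omega}\,\frac{\ee^{-\xi^2/U\omega}}{\sqrt{\pi U\omega}}\,\dd\xi .
\end{equation}
By \eqref{expand} and lemma \ref{well}, $e_x(\Delta)+\xi\tilde M_x\geq-W(\xi)$ for a function $W\geq0$ with
\[
W\leq\frac C{\Delta^2}\frac{\xi^2}{2U}\ \text{ for }\xi\geq-\tfrac34\Delta,\qquad
W\leq(1-c_0)\frac{\xi^2}{2U}\ \text{ for }\xi\geq-\tfrac74\Delta,
\]
where $c_0>0$ is a constant. For the second bound, note that $(|\Delta+\xi|-\Delta)^2\geq\xi^2/49$ in its range. Let $c_1>0$ be small and $\theta=(1-c_1)^{-1}\leq7/6$. On pinned vectors,
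\[
h_x-\eta-c_1\big(\nu_x+e_x(\Delta)+\Delta I_x\big)\geq(1-c_1)(\nu_x-V),
\]
where $V=(W(\theta\xi)+\theta c_1\Delta I_x)\one\{\xi\geq-3\Delta/2\}$. Since $\Delta I_x\leq C\xi^2/U$, we can fix $c_1$ so that $V\leq(1-c_0/2)\xi^2/2U$ everywhere. For $|\xi|<\Delta/2$ we then have $V\leq u\xi^2/2U$ with $u=\min(C/\Delta^2,1-c_0/2)$. The integral in \eqref{lsi} is therefore at most
\[
(1-u)^{-1/2}+C\ee^{-c\Delta/\omega}\leq1+C/\Delta^2 ,
\]
where we used $\omega/\Delta\leq Cc_*/\ell$. This proves \eqref{pinned} for a suitable $C_0$.

The bound \eqref{crude} follows from $N|\xi_x|\leq\xi_x^2/4U+N^2U\leq\nu_x/2+C\Delta$.

For \eqref{wall}, put $\chi_\pm=\chi(\pm\phi_x)$ and use the localization formula
\[
h_x=\sum_\pm\chi_\pm h_x\chi_\pm-\frac{U\omega^2}2\sum_\pm(\partial_x\chi_\pm)^2 .
\]
The subtracted term is at most $C(\omega/\Delta)^2\Delta I_x$. The particle-hole transformation fixes $h_x$ and exchanges $e_x(\Delta)$ with $e_x(-\Delta)$. So \eqref{pinned} and its mirror image give, for small $c_*$,
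\[
h_x\geq c\big(\chi_+^2e_x(\Delta)+\chi_-^2e_x(-\Delta)+\Delta I_x\big).
\]
The right side can be evaluated at fixed $\phi$. Suppose $\phi_x\phi_y\leq0$. If $I_x+I_y\geq1$, the sum of the right sides for $x$ and $y$ is at least $c\Delta$. Otherwise \eqref{wall0} applies.
\end{proof}

\section{A Griffiths inequality and the selection of a phase}

For weights $\lambda_x>0$ let $H(\lambda)=\sum_x\lambda_xh_x$, with Gibbs state $\av{\cdot}_\lambda$. In this section and the next, $\beta$ is finite. For a density matrix $\rho$ of finite energy and entropy $S(\rho)$, set
\[
\cF_\lambda(\rho)=\Tr\rho H(\lambda)-\beta^{-1}S(\rho),\qquad F(\lambda)=\min_\rho\cF_\lambda(\rho).
\]
The free energy $F$ is concave in $\lambda$. It is nondecreasing in each $\lambda_x$ because $h_x\geq0$. The weight $\lambda=1$ gives $H$ up to a constant.

\begin{lemma}\label{griff}
Let each $G_x$ be a bounded function which is even or odd, and nonnegative on $[0,\infty)$. Then $\av{\prod_xG_x(\phi_x)}_\lambda\geq0$.
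\end{lemma}

\begin{proof}
By lemma \ref{sos}, $H(\lambda)$ consists of independent centered oscillators, the hopping term $[T']$ with $T'=\sum_x\lambda_xT_x$, the interaction $\sum_x\lambda_x\phi_xM_x$ and a constant. Expand $\Tr(\ee^{-\beta H(\lambda)}\prod_xG_x)$ in the interaction. The Dyson series converges absolutely, since the $M_x$ are bounded and the free phonon field is Gaussian. A term of order $n$ is $(-1)^n$ times a positive coefficient, a phonon trace, and one electron trace for each component $i$.

Decompose the phonon space by the parity in each variable, and identify each sector with $L^2([0,\infty)^\Lambda)$. The operators $\phi_x$ and $G_x$ then permute the sectors and multiply by nonnegative functions. The oscillator semigroups have nonnegative kernels, because the Mehler kernel satisfies $K(\phi,\phi')\geq K(\phi,-\phi')>0$ for $\phi,\phi'\geq0$. So the phonon trace is nonnegative.

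For the electrons we follow \cite{HC}. Each trace is a positive multiple of a free expectation $\av{\prod_j\ve_j(c_j^+c_j-\frac12)}_0$, where $j$ labels time ordered space-time points. The matrix $T'$ is real, symmetric and anticommutes with $\ve$, so the free state is particle-hole invariant. By Wick's theorem the expectation is $\det(\ve_jP_{jl})$, where $P_{jj}=0$ and, for $j<l$,
\[
P_{jl}=\av{c_j^+c_l}_0,\qquad P_{lj}=-\av{c_jc_l^+}_0=-\ve_j\ve_lP_{jl}.
\]
The matrix $(\ve_jP_{jl})$ is real and antisymmetric. Its determinant vanishes in odd order and is nonnegative in even order. Hence all terms of the series are nonnegative.
\end{proof}

The next lemma bounds the cost of reweighting a Gibbs state.

\begin{lemma}\label{tilt}
Let $\rho$ be the Gibbs state of $H(\lambda)$. Let $G(\phi)\not\equiv0$ be smooth with bounded derivatives and $0\leq G\leq1$. Then $\rho'=G\rho G/\av{G^2}_\lambda$ satisfies
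\[
\cF_\lambda(\rho')\leq F(\lambda)+\frac{U\omega^2}2\sum_x\lambda_x\frac{\av{(\partial_xG)^2}_\lambda}{\av{G^2}_\lambda}
-\frac1\beta\log\av{G^2}_\lambda .
\]
\end{lemma}

\begin{proof}
The state $\hat\rho=\rho^{1/2}G^2\rho^{1/2}/\av{G^2}_\lambda$ has the same nonzero eigenvalues as $\rho'$, hence the same entropy. The identity
\[
GH(\lambda)G=\tfrac12\big(G^2H(\lambda)+H(\lambda)G^2\big)+\frac{U\omega^2}2\sum_x\lambda_x(\partial_xG)^2
\]
shows that $\cF_\lambda(\rho')-\cF_\lambda(\hat\rho)$ is the gradient term in the statement. Also $\hat\rho\leq\rho/\av{G^2}_\lambda$. By operator monotonicity of the logarithm, the relative entropy $\beta(\cF_\lambda(\hat\rho)-F(\lambda))$ is at most $-\log\av{G^2}_\lambda$.
\end{proof}

\begin{lemma}\label{pin}
For every $Z\subset\Lambda$ there is a state $\rho'$, pinned at all sites of $Z$, such that
\[
\cF_\lambda(\rho')\leq F(\lambda)+C\Big(\frac\omega\Delta\Big)^2\sum_{x\in Z}\lambda_x\Tr\rho'h_x+\frac{\log2}\beta|Z| .
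\]
\end{lemma}

\begin{proof}
Apply lemma \ref{tilt} to $G=\prod_{x\in Z}\chi(\phi_x)$. The function $2\chi^2-1$ is odd and nonnegative on $[0,\infty)$. Expanding the products and using lemma \ref{griff}, we obtain
\[
\av{G^2}_\lambda\geq2^{-|Z|},\qquad
\Big\langle I_x\prod_{y\in Z\setminus\{x\}}\chi(\phi_y)^2\Big\rangle_\lambda\leq2\av{I_xG^2}_\lambda\quad(x\in Z).
\]
Since $\chi'(\phi_x)^2\leq CI_x/\Delta^2$, the gradient term at $x$ is at most $C\lambda_x(\omega^2/\Delta)\Tr\rho'I_x$. Now use $\Delta I_x\leq Ch_x$.
\end{proof}

\section{The local stability bound}

Write $h_X=\sum_{x\in X}h_x$. The error in the following estimate is proportional to $|X|$, whatever the shape of $X$ and the size of $\Lambda$.

\begin{proposition}
Let $d\geq1$ and $\epsilon>0$. If $c_*$ is small enough, then for every $X\subset\Lambda$ and every state $\rho$ of finite energy,
\begin{equation}\label{stab}
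\cF_1(\rho)-F(1)\geq\frac14\Tr\rho\,h_X-\frac\epsilon\Delta|X| .
\end{equation}
\end{proposition}

\begin{proof}
We must show that $F(1)\leq F(1-\frac14\one_X)+\epsilon|X|/\Delta$ for nonempty $X$.

\smallskip
\emph{Step 1: replacing the state in a region.} Let $Y\subset\Lambda$ be nonempty and let $R\geq1$ be an integer. Let $Y^R$ be the set of sites within distance $R$ of $Y$. Let $\partial Y$ be the set of endpoints of bonds joining $Y$ to its complement. Put $v_z=\ee^{-\mu\dist(z,\partial Y)}$, with $v=0$ if $Y=\Lambda$. Then
\begin{equation}\label{vsum}
\sum_zv_z\leq C|Y|,\qquad\sum_{z\notin Y^R}v_z\leq C\ee^{-\mu R/2}|Y| .
\end{equation}

Let $\rho'$ be a state of finite energy pinned on $Y^R$, and write $\av{\cdot}'$ for its expectations. Order the modes $a_{yi}$ so that those with $y\in Y$ come first. The Hilbert space then factorizes into the modes and oscillators in $Y$ and those outside. Define $\rho''=\rho_0\otimes\Tr_Y\rho'$. Here $\rho_0$ is the vacuum of the $a_{yi}$, $y\in Y$, times the thermal states $\ee^{-\beta\nu_y}/Z_0(\beta)$, with $Z_0(\beta)=(1-\ee^{-\beta\omega})^{-1}$.

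To compute the energy of $\rho''$, insert lemma \ref{local} into \eqref{hx}. This produces terms labelled by triples $(x,y,z)$. A term with all three sites outside $Y$ keeps its expectation. A term with all three sites in $Y$ has expectation zero in $\rho''$. A term with sites on both sides has, in $\rho''$, either its old expectation or zero, since it is normal ordered and $\xi_x$ has mean zero for $x\in Y$.

Up to its coefficient, each term with its adjoint is one of
\begin{gather*}
\Delta(a^+_{yi}a_{zi}+\text{h.c.}),\qquad\xi_x(a^+_{yi}a_{zi}+\text{h.c.}),\qquad
\Delta^{-1}\xi_x(a_{yi}a_{zi}+\text{h.c.}).
\end{gather*}
With either sign, these are bounded respectively by
\[
\Delta(\cN_y+\cN_z),\qquad(\Delta+\xi_x^2/\Delta)(\cN_y+\cN_z),\qquad\Delta\cN_z+\xi_x^2/\Delta^3 .
\]
We have $\xi_x^2\leq C\Delta(\nu_x+\omega)$, $\cN_y\leq N$ and $\omega\leq C\Delta$. So all three are at most $C(\nu_x+\Delta\cN_y+\Delta\cN_z+\eta)$.

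If a triple has sites on both sides, each of its sites is within distance $|x-y|+|x-z|$ of $\partial Y$. Half of the exponential decay of the coefficient then gives a factor $v$ at any of the three sites, and the other half controls the sum over the remaining two. Using also \eqref{coer}, these triples contribute at most $C\sum_zv_z\av{\nu_z+e_z(\Delta)+\eta}'$. We apply \eqref{pinned} for $z\in Y^R$, \eqref{crude} for the other sites, and then \eqref{vsum}. With a constant $C_1=C_1(d,N,\Delta_0)$ this gives
\begin{equation}\label{energy}
\begin{split}
\Tr\rho''H(1)\leq{}&\sum_{x\notin Y}\av{h_x}'+\sum_{x\in Y}\Tr\rho_0\nu_x+C_1\sum_zv_z\av{h_z}'\\
&+C\big(\eta+\Delta\ee^{-\mu R/2}\big)|Y| .
\end{split}
\end{equation}

Next we estimate the entropy. Let $\rho'_Y$ be the restriction of $\rho'$ to the first factor. Subadditivity gives $S(\rho'')\geq S(\rho_0)+S(\rho')-S(\rho'_Y)$. By \eqref{pinned} there is a constant $0<c_2<1$ with $c_2\av{\nu_x}'\leq\frac12\av{h_x}'$ for $x\in Y$. Subadditivity and the variational principle for each oscillator give
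\[
\beta^{-1}S(\rho'_Y)\leq\tfrac12\av{h_Y}'+\beta^{-1}|Y|\big(N\log2+\log Z_0(c_2\beta)\big).
\]
Moreover $\sum_{x\in Y}\Tr\rho_0\nu_x-\beta^{-1}S(\rho_0)=-\beta^{-1}|Y|\log Z_0(\beta)$, and $Z_0(c_2\beta)\leq Z_0(\beta)/c_2$. Put
\[
\eta_R=\eta+\beta^{-1}+\Delta\ee^{-\mu R/2}.
\]
Combining these bounds with \eqref{energy} and $F(1)\leq\cF_1(\rho'')$, we get
\begin{equation}\label{replace}
F(1)\leq\cF_1(\rho')-\tfrac12\av{h_Y}'+C_1\sum_zv_z\av{h_z}'+C\eta_R|Y| .
\end{equation}

\smallskip
\emph{Step 2: removing the pinning.} Consider the weights
\[
\lambda^Y=1-\tfrac12\one_Y+C_1v+\tfrac1{32}\one_{Y^R},
\]
which lie between $1/2$ and $2+C_1$. The right side of \eqref{replace} equals $\cF_{\lambda^Y}(\rho')-\frac1{32}\av{h_{Y^R}}'+C\eta_R|Y|$. Take for $\rho'$ the state of lemma \ref{pin} with these weights and $Z=Y^R$. For small $c_*$ the middle term in that lemma is at most $\frac1{32}\av{h_{Y^R}}'$. Therefore
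\begin{equation}\label{oneY}
F(1)\leq F(\lambda^Y)+C\eta_R|Y^R| .
\end{equation}

\smallskip
\emph{Step 3: averaging over the boundary.} The boundary weight $C_1v$ is removed by averaging, as in the hole-filling argument of elliptic theory. Let $d_z=\dist(z,X)$ and $w_z=\ee^{-d_z/R}$. Choose $Y=\{z:d_z\leq k\}$, where $k\geq0$ is random with probabilities $(1-\ee^{-1/R})\ee^{-k/R}$.

The mean of $\one_Y$ is $w$, and the mean of $\one_{Y^R}$ is at most $\ee\,w$. On $\partial Y$ we have $d_z\in\{k,k+1\}$, so $v_z\leq\ee^{\mu-\mu|k-d_z|}$. For $R\geq2/\mu$ the mean of $v$ is thus at most $Cw/R$. For $R$ larger than a constant, the mean of $\lambda^Y$ is consequently at most
\[
1-\Big(\frac12-\frac CR-\frac{\ee}{32}\Big)w\leq1-\frac14\one_X .
\]
Also $\sum_zw_z\leq CR^d|X|$. Averaging \eqref{oneY} and using the concavity and monotonicity of $F$, we obtain
\[
F(1)\leq F(1-\tfrac14\one_X)+CR^d\eta_R|X| .
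\]
Finally take $R=\lceil K\ell\rceil$ with $K$ large. By \eqref{hyp},
\[
CR^d\eta_R\Delta\leq CK^d\big(c_*+(2+\Delta)^{d+2-\mu K/2}\big).
\]
This is less than $\epsilon$, uniformly in $\Delta\geq\Delta_0$, if first $K$ is chosen large and then $c_*$ small.
\end{proof}

Let $E_0$ be the ground state energy of $H$. Letting $\beta\to\infty$ in \eqref{stab} gives the operator inequality
\begin{equation}\label{stab0}
H-E_0\geq\tfrac14h_X-\epsilon|X|/\Delta .
\end{equation}

\section{Proof of long-range order in two or more dimensions}

We state the contour argument for complex measures, so that it can be used again for the chain. Given signs on the vertices of a graph, a bond is \emph{broken} if its endpoints have opposite signs.

\begin{lemma}\label{contour}
Consider the square grid on $(\mathbb Z/L\mathbb Z)^2$ or on $(\mathbb Z/L\mathbb Z)\times\{-L,\dots,L\}$. Let $\mathbb P$ be a complex measure of total mass one on its sign configurations $\sigma$. Suppose that, for every assignment $\bar\sigma$ of signs to a set of vertices,
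\begin{equation}\label{peierls}
|\mathbb P(\sigma\text{ agrees with }\bar\sigma)|\leq q^{\,b(\bar\sigma)},
\end{equation}
where $b(\bar\sigma)$ is the number of broken bonds within that set. If $q$ is smaller than an absolute constant, then $|\int\sigma_x\sigma_y\,\dd\mathbb P-1|\leq Cq$ for all $x,y$ in the row $(\mathbb Z/L\mathbb Z)\times\{0\}$.
\end{lemma}

\begin{proof}
Call two bonds adjacent if they share a plaquette. A contour is a connected component of the set of broken bonds. Fix a segment of the row joining $x$ to $y$. Let $\mathcal O$ be the family of possible contours containing an odd number of bonds of this segment. If $\one_\Gamma$ indicates that $\Gamma$ is a contour of $\sigma$, then
\begin{equation}\label{product}
\sigma_x\sigma_y=\prod_{\Gamma\in\mathcal O}(1-2\cdot\one_\Gamma).
\end{equation}

At most $C^k$ members of $\mathcal O$ have $k$ bonds. Since the number of connected sets of $k$ bonds through a given bond is exponentially bounded, it suffices to locate one bond of $\Gamma$ among $Ck$ possibilities. If $k\geq L/4$ we use a bond of the segment. If $k<L/4$, the dual of $\Gamma$ is a union of contractible loops, because each plaquette has an even number of broken bonds. Then $\Gamma$ contains an even number of bonds of the whole row. It therefore meets both the segment and the rest of the row, and has a bond of the row within distance $k$ of $x$ or $y$.

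Now expand \eqref{product}. Only families of disjoint contours contribute. Whether a family with $k$ bonds in total occurs is decided by the signs on the plaquettes containing these bonds, which have at most $6k$ vertices. By \eqref{peierls}, this event has measure at most $(64q)^k$ in modulus. Hence
\[
\Big|\int\sigma_x\sigma_y\,\dd\mathbb P-1\Big|\leq\exp\Big(2\sum_{k\geq1}(64Cq)^k\Big)-1\leq Cq .\qedhere
\]
\end{proof}

\subsection*{Probability of broken bonds}

Let $\sigma_x$ be the sign of $\phi_x$. Fix a smooth function $0\leq\zeta\leq1$ with $\zeta(\phi)=1$ for $\phi\geq0$, $\zeta(\phi)=0$ for $\phi\leq-\Delta/2$, and $|\zeta'|\leq C/\Delta$. Given an assignment $\bar\sigma$ on a subset of $\Lambda$, let $\Gamma$ be its set of broken bonds and $X$ the set of their endpoints. Put
\[
Q=\sum_{\{x,y\}\in\Gamma}\zeta(\bar\sigma_x\phi_x)\,\zeta(\bar\sigma_y\phi_y).
\]
Then $0\leq Q\leq|\Gamma|$, and $Q=|\Gamma|$ when $\sigma$ agrees with $\bar\sigma$. A summand vanishes unless $I_x=1$, $I_y=1$ or $\phi_x\phi_y<0$. Also $|\partial_xQ|\leq CI_x/\Delta$. So \eqref{wall} gives
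\begin{equation}\label{Q}
Q\leq C\Delta\,h_X,\qquad U\omega^2|\nabla Q|^2\leq C(\omega/\Delta)^2h_X .
\end{equation}

Let $d\geq2$ and $\beta<\infty$, and fix a large number $a$. For $0\leq u\leq a$ let $\rho_u$ be the state of lemma \ref{tilt} with $\lambda=1$ and $G=\ee^{u(Q-|\Gamma|)/2}$. That lemma and \eqref{stab} yield
\[
\frac14\Tr\rho_uh_X-\frac{2\epsilon}\Delta|\Gamma|\leq\cF_1(\rho_u)-F(1)
\leq Ca^2\Big(\frac\omega\Delta\Big)^2\Tr\rho_uh_X+\frac a\beta|\Gamma| .
\]
For small $c_*$ the first term on the right is absorbed on the left. Then \eqref{Q} gives, for small $\epsilon$ and $c_*$,
\[
\frac{\dd}{\dd u}\log\av{\ee^{uQ}}=\Tr\rho_uQ\leq C\Big(\epsilon+\frac{a\Delta}\beta\Big)|\Gamma|\leq\frac{|\Gamma|}2 .
\]
Thus $\sigma$ agrees with $\bar\sigma$ with probability at most $\ee^{-a|\Gamma|}\av{\ee^{aQ}}\leq\ee^{-a|\Gamma|/2}$.

This is \eqref{peierls}, with $q=\ee^{-a/2}$, for the distribution of the signs in any coordinate plane. Any two sites are joined by at most $d$ segments parallel to the axes. Lemma \ref{contour} and a union bound therefore give
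\begin{equation}\label{signs}
\av{\sigma_x\sigma_y}\geq1-C\ee^{-a/2}\qquad\text{for all }x,y\in\Lambda .
\end{equation}

\subsection*{The two order parameters}

Applying \eqref{stab} to the Gibbs state with $X=\{x\}$ gives $\av{h_x}\leq4\epsilon/\Delta$. By lemma \ref{well} and $e_x(\phi_x)\leq h_x+\omega/2$,
\[
\av{(\phi_x-\Delta\sigma_x)^2}\leq C\Delta\big(\av{h_x}+\omega\big)\leq C\big(\epsilon+\omega/\Delta\big)\Delta^2 .
\]
Together with \eqref{signs} and the Cauchy-Schwarz inequality, this proves \eqref{lro1}. The parameters are chosen in the order $a$, $\epsilon$, $c_*$.

We pass to the electrons by the commutator argument of Macris and Piguet \cite{MP,MP0}. Let $P=\sum_x\partial_x$ and $B=[P,H]=\sum_x(M_x+\phi_x/U)$. The Duhamel two-point function and the double commutator of $B$ are
\[
(B,B)=\frac{\av{[P,B]}}\beta=\frac{|\Lambda|}{\beta U},\qquad
\av{[B,[H,B]]}=\frac{\omega^2}U|\Lambda|-4\av{[T]} .
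\]
The inequality of \cite{DLS} relating these quantities, combined with $\coth u\leq1+1/u$, states that
\[
\av{B^2}\leq(B,B)+\tfrac12\sqrt{\beta\,(B,B)\,\av{[B,[H,B]]}} .
\]
Hence $\av{B^2}\leq C|\Lambda|$. The averages $|\Lambda|^{-1}\sum_xM_x$ and $-|\Lambda|^{-1}\sum_x\phi_x/U$ thus differ by at most $C|\Lambda|^{-1/2}$ in root mean square, and \eqref{lro2} follows from \eqref{lro1}. All bounds are uniform in $\beta$ and persist as $\beta\to\infty$. This proves theorem \ref{main} for $d\geq2$.

\section{The chain}

The last subsection did not use $d\geq2$. It therefore remains to prove \eqref{signs} for $d=1$ in any normalized ground state $\psi$. Imaginary time supplies the second dimension.

Let $\hat H=H-E_0$ and fix a time step $\tau>0$. For a sign configuration on $\Lambda\times\{-L,\dots,L\}$, let $P_j$ be the projection onto the event that the $\phi_x$ have the signs of row $j$. Give the configuration the weight
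\begin{equation}\label{weight}
\big\langle\psi,\,P_L\ee^{-\tau\hat H}P_{L-1}\ee^{-\tau\hat H}\cdots P_{-L}\ee^{-\tau\hat H}\psi\big\rangle .
\end{equation}
These weights need not be positive. They sum to one, and their marginal on row $0$ is the distribution of the signs in $\psi$. The measure of a partial assignment is again \eqref{weight}, with $P_j$ imposing only the prescribed signs. We set $P_{-L-1}=1$.

Fix a partial assignment and a row $j$, with prescribed signs $\bar\sigma_x$ in that row. Let $\Gamma$ be its set of broken bonds and define $Q$ as before. Let $Z$ be the set of sites with opposite prescribed signs in rows $j-1$ and $j$, and put $b=|\Gamma|+|Z|$. We claim that
\begin{equation}\label{slab}
\|P_j\ee^{-\tau\hat H}P_{j-1}\|\leq\ee^{-ab/2}.
\end{equation}

We use exponential weights in the manner of Davies \cite{Da}. Put
\[
f_0=a\sum_{x\in Z}\big(1-\zeta(-\bar\sigma_x\phi_x)\big),\qquad
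f_\tau=aQ+a\sum_{x\in Z}\zeta(\bar\sigma_x\phi_x),
\]
and define $f_t$ for $0\leq t\leq\tau$ by linear interpolation. Then $f_0=0$ on the range of $P_{j-1}$ and $f_\tau=ab$ on the range of $P_j$. Let $X$ consist of $Z$ and the endpoints of $\Gamma$, so that $|X|\leq2b$. Since $\zeta(\phi_x)+\zeta(-\phi_x)-1\leq I_x$, the bounds \eqref{wall} and \eqref{Q} give
\[
\dot f_t+\frac{U\omega^2}2|\nabla f_t|^2\leq C\Big(\frac{a\Delta}\tau+\frac{a^2\omega^2}{\Delta^2}\Big)h_X\leq\frac14h_X .
\]
The last step holds for $\tau=C_2a\Delta$, with a large constant $C_2$, and small $c_*$.

For $\Psi$ in the range of $P_{j-1}$ let $\Psi_t=\ee^{f_t}\ee^{-t\hat H}\Psi$. By \eqref{stab0},
\[
\frac12\frac{\dd}{\dd t}\|\Psi_t\|^2
=\Big\langle\Psi_t,\Big(\dot f_t+\frac{U\omega^2}2|\nabla f_t|^2-\hat H\Big)\Psi_t\Big\rangle
\leq\frac{2\epsilon b}\Delta\|\Psi_t\|^2 .
\]
Hence $\|P_j\ee^{-\tau\hat H}\Psi\|\leq\ee^{-ab}\|\Psi_\tau\|\leq\ee^{-ab(1-2C_2\epsilon)}\|\Psi\|$. This is \eqref{slab} when $\epsilon\leq1/(4C_2)$.

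Multiplying \eqref{slab} over the rows gives \eqref{peierls} with $q=\ee^{-a/2}$. Lemma \ref{contour} gives \eqref{signs}, and the proof of theorem \ref{main} is complete.

\section{The curved branch and the hexagonal lattice}

The Hamiltonians of \cite{MP} contain the additional term
\begin{equation}\label{curv}
\alpha\sum_{|x-y|=1}(s_x+s_y)^2=\sum_xb_x,\qquad
b_x=\frac\alpha{\kappa U}\sum_{y:|y-x|=1}(\phi_x-\phi_y)^2 .
\end{equation}
We keep the definitions of $\omega$, $U$ and $\Delta$.

\begin{theorem}\label{ext}
Theorem \ref{main} remains true when \eqref{curv} is added with $0\leq\alpha/\kappa\leq\alpha_0$, the constants then depending also on $\alpha_0$. The second condition in \eqref{hyp} may be relaxed to
\[
\beta^{-1}\leq c_*J/\ell^d,\qquad J=\Delta^{-1}+\alpha\Delta/\kappa .
\]
The same holds, with $d=2$, on the hexagonal torus of $L\times L$ cells, with $t_{xy}=1$ and $\ve_x=\pm1$ on the two sublattices.
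\end{theorem}

In particular, for any fixed mass and large coupling, the two-dimensional models of \cite{MP} are ordered at positive temperature, as was expected there.

\begin{proof}
Replace $h_x$ by $h_x+b_x$ in lemma \ref{quantum} and in sections 4 to 7. Since $b_x\geq0$, that lemma remains true. The constant $c/\Delta$ in \eqref{wall} improves to $cJ$. Indeed $J\leq C\Delta$, and $b_x\geq c\alpha\Delta/\kappa$ when $\phi_x\phi_y<0$ and $I_x=I_y=0$.

In lemma \ref{griff}, the free phonon Hamiltonian acquires even on-site terms and terms $-\phi_x\phi_y$ with nonnegative coefficients. It is still Gaussian. By the Trotter formula and the power series of the exponential, its semigroup still has a nonnegative kernel in the parity decomposition.

In step 1 of section 5, bonds outside $Y$ keep their energy. For $x\in Y$ we have $\Tr\rho_0\xi_x^2\leq U(\omega+\beta^{-1})$. Therefore
\[
\sum_x\Tr\rho''b_x\leq\sum_{x\notin Y}\av{b_x}'+C\frac\alpha\kappa(\omega+\beta^{-1})|Y|+C\sum_{z\in\partial Y}\av{\nu_z}' .
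\]
By \eqref{pinned} the last sum only changes $C_1$. So \eqref{replace} holds with $\eta$ replaced by $\eta+\alpha\omega/\kappa\leq CJ\omega/\Delta$. Steps 2 and 3 then give \eqref{stab} with error $\epsilon J|X|$.

In sections 6 and 7 we now have $Q\leq Ch_X/J$ and take $\tau=C_2a/J$. The bound $\av{h_x}\leq4\epsilon J\leq C\epsilon\Delta$ suffices for \eqref{lro1}. The term \eqref{curv} commutes with $P$ and $B$, so the proof of \eqref{lro2} is unchanged.

On the hexagonal torus the symmetries act transitively on sites and on bonds, so \eqref{sym} holds. Sections 3 to 5 use in addition only that the lattice is bipartite, that $\|T\|\leq2d$, that $(T^2)_{xx}$ is the number of neighbors, and that balls of radius $R$ have at most $CR^d$ sites.

For section 6, identify one sublattice with the square grid $(\mathbb Z/L\mathbb Z)^2$. Adjacent sites $x,y$ of this grid have a common hexagonal neighbor $z$. If $\phi_x\phi_y\leq0$, then $\phi_x\phi_z\leq0$ or $\phi_z\phi_y\leq0$. Hence \eqref{Q} holds once these sites $z$ are included in $X$, and $|X|\leq3|\Gamma|$. We obtain \eqref{signs} on this sublattice. By \eqref{wall} and the bound on $\av{h_x}$, a given bond is broken with probability at most $C\epsilon$. This extends \eqref{signs} to all sites, with an additional error $C\epsilon$, and the rest of the proof is the same.
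\end{proof}

\section{Conclusion}

We have shown that the Peierls instability of the standard half-filled Holstein model survives quantum fluctuations whenever the phonon frequency lies below a threshold. This threshold is positive for every nonzero coupling and grows at least like $U/\log^dU$ at strong coupling.

Some condition on the frequency is necessary in general. For the spinless chain with a fixed mass, the ground state is disordered at small coupling \cite{BGL}, while we find order at large coupling. For $d\geq2$, or in the presence of spin, we do not decide whether order persists at fixed mass down to arbitrarily small coupling. Our coupling threshold depends on the mass, so theorem \ref{ext} does not contain the mass independent criterion obtained in \cite{MP} for $\alpha>0$. We have also not computed the constant $c_*$.

A repulsive Hubbard term is not covered, because it spoils the signs in the expansion of lemma \ref{griff}. That lemma enters only through the selection of a phase in lemma \ref{pin}. A substitute for this step would be the main requirement for including a weak Coulomb repulsion.

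\end{document}
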